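\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{{\mathcal Cl}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\HC}{\mathfrak H^{\mathfrak c}}
\newcommand{\tM}{\texttt M}
\newcommand{\tQ}{\texttt Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title[Skew polynomials and spin fake degrees]
{Skew polynomials and spin fake degrees for Weyl groups of types $B$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baltera and Wang classified the simple modules of the spin Weyl group
algebras and Hecke-Clifford algebras of types $B$ and $D$, and proved hook
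formulas for their spin fake degrees. We give a short proof of their theorem
which uses no spin characters. A change of variables identifies the
multiplicities in question with those of Specht modules in a ring of skew
polynomials, where the ordinary hook-content formula applies. We also prove
palindromicity for all Weyl groups at once, and settle the conjecture of
Baltera and Wang on the spin Weyl group algebra of type $D_n$ for $n$ even.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

A Weyl group $W$ acts on the symmetric algebra $S^*V$ of its reflection
representation $V$. Dividing by the invariants of positive degree gives the
coinvariant algebra $(S^*V)_W$, which affords the regular representation of
$W$. The fake degree of an irreducible character is the polynomial recording
the degrees in which it occurs there. Wan and Wang \cite{WW} found a spin
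counterpart of these polynomials for the symmetric group. Baltera and Wang
\cite{BW} extended the definition to all Weyl groups and proved closed
formulas in types $B$ and $D$. They treated the exceptional types by computer
in \cite{BW2}.

\subsection{Goal}

Our purpose is to give a simpler proof of the main theorem of \cite{BW}: the
determination of all simple modules and all spin fake degrees in types $B$ and
$D$. The type $A$ formula is only quoted in \cite{BW}, and we do not reprove it.

The argument of \cite{BW} finds the even split classes of an auxiliary wreath
product, computes the characters of two families of modules, and matches the
families under a Morita super-equivalence. It then builds a characteristic map
and applies the super Cauchy identity. Type $D_n$ is treated separately for
odd and even $n$, using results of Read \cite{Re}. None of these steps is
needed below.

\subsection{Formulation}\label{sec:form}

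Let $W$ be an irreducible Weyl group with simple reflections $s_1,\dots,s_n$
and Coxeter matrix $(m_{ij})$. The \emph{spin Weyl group algebra} $\C W^-$ has
odd generators $t_1,\dots,t_n$ and relations
$(t_it_j)^{m_{ij}}=(-1)^{m_{ij}+1}$. It is a twisted group algebra of $W$, of
dimension $|W|$. The Clifford superalgebra $\Cl_V$ is generated by the odd
space $V$ subject to $v^2=(v,v)$. The \emph{Hecke-Clifford algebra} is
$\HC_W=\Cl_V\rtimes W$, with $W$ even.

Let $\be_1,\dots,\be_n\in V$ be the simple roots, scaled to length one. Then
$t_i\mapsto\be_i$ defines a homomorphism $\C W^-\to\Cl_V$ \cite{Mo}. Through
it the simple $\Cl_V$-module $U$ becomes the \emph{basic spin module}. Any
$W$-module $M$, regarded as purely even, gives rise to a $\C W^-$-module
$U\otimes M$, on which $t_i$ acts as $\be_i\otimes s_i$. It also gives rise to
an $\HC_W$-module $\Cl_V\otimes M$, on which $\Cl_V$ acts by left
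multiplication and $W$ acts diagonally.

Let $(A,X)$ stand for either $(\C W^-,U)$ or $(\HC_W,\Cl_V)$. For a simple
$A$-module $L$ put
\begin{align*}
P(L,t)&=\sum_k\dim\Hom_A\big(L,X\otimes(S^kV)_W\big)\,t^k,\\
H(L,t)&=\sum_k\dim\Hom_A\big(L,X\otimes S^kV\big)\,t^k.
\end{align*}
The polynomial $P(L,t)$ is the \emph{spin fake degree} of $L$. By Chevalley's
theorem \cite[Chapter~3]{Hu}, $S^*V\cong(S^*V)^W\otimes(S^*V)_W$ as graded
$W$-modules, and $(S^*V)^W$ is a polynomial algebra on generators of degrees
$d_1,\dots,d_n$. Hence
\begin{equation}\label{eq:PH}
P(L,t)=H(L,t)\prod_{i=1}^n(1-t^{d_i}).
\end{equation}
The $d_i$ are $2,4,\dots,2n$ in type $B_n$, and $2,4,\dots,2n-2,n$ in type
$D_n$.

\subsection{Main results}

We write $B_n$ and $D_n$ for the Weyl groups themselves. Both consist of
signed permutations. Forgetting the signs gives a homomorphism
$w\mapsto\bar w$ onto $S_n$, through which we regard every $S_n$-module as a
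$W$-module. For the Specht module $S^\la$ of a partition $\la\vdash n$, set
\[
B^\la=U\otimes S^\la,\qquad K^\la=\Cl_V\otimes S^\la .
\]
Let $\la'$ be the conjugate partition and $n(\la)=\sum_i(i-1)\la_i$. For a
cell $\square=(i,j)$ of $\la$, let $h_\square$ be its hook length and
$c_\square=j-i$ its content. Define
\[
F_\la(t)=t^{2n(\la)}\prod_{\square\in\la}
\frac{1+t^{2c_\square+1}}{1-t^{2h_\square}}.
\]

\begin{thm}[Baltera--Wang]\label{thm:main}
Let $W$ be $B_n$ $(n\ge2)$ or $D_n$ $(n\ge4)$.
\begin{enumerate}
\item For $W=D_n$ we have $B^\la\cong B^{\la'}$ and $K^\la\cong K^{\la'}$. If
moreover $\la=\la'$, then $B^\la$ is a direct sum of two submodules
$D^\la_\pm$, which are isomorphic when $n$ is odd. When $\la=\la'$ and $n$ is
even, $K^\la$ is also a direct sum of two submodules $K^\la_\pm$.
\item Table~A lists each simple module $L$ of $\C W^-$ and of $\HC_W$ exactly
once, with its type and its series $H(L,t)$. The spin fake degree of $L$ is
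then given by \eqref{eq:PH}.
\end{enumerate}
\end{thm}

\begin{center}
Table A: Simple modules and graded multiplicities

\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|}
\hline
Algebra & $n$ & Simple modules $L$ & Type & $H(L,t)$\\ \hline
$\C B_n^-$ & even & $B^\la$ & \tM & $F_\la$\\
 & odd & $B^\la$ & \tQ & $2F_\la$\\ \hline
$\C D_n^-$ & even & $B^\la$ \ $(\la\ne\la')$ & \tM & $F_\la+F_{\la'}$\\
 & even & $D^\la_+,\ D^\la_-$ \ $(\la=\la')$ & \tM & $F_\la$\\
 & odd & $B^\la$ \ $(\la\ne\la')$ & \tQ & $2(F_\la+F_{\la'})$\\
 & odd & $D^\la_+$ \ $(\la=\la')$ & \tM & $2F_\la$\\ \hline
$\HC_{B_n}$ & any & $K^\la$ & \tM & $F_\la$\\ \hline
$\HC_{D_n}$ & any & $K^\la$ \ $(\la\ne\la')$ & \tM & $F_\la+F_{\la'}$\\
 & even & $K^\la_+,\ K^\la_-$ \ $(\la=\la')$ & \tM & $F_\la$\\
 & odd & $K^\la$ \ $(\la=\la')$ & \tQ & $2F_\la$\\ \hline
\end{tabular}
\end{center}
\medskip

In the rows marked $\la\ne\la'$, one partition is taken from each pair
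$\{\la,\la'\}$. Since $\sum_{\square\in\la}c_\square=n(\la')-n(\la)$, we have
\[
F_{\la'}(t)=t^{2n(\la)}\prod_{\square\in\la}
\frac{t^{2c_\square}+t}{1-t^{2h_\square}}.
\]
So Theorem~\ref{thm:main} comprises Theorems~4.9, 5.8, 6.13, 7.5 and
Propositions~6.16, 7.7 of \cite{BW}, together with the classifications on which
they depend.

The proof rests on one observation. A basis vector of $V$ gives both a Clifford
generator $c_i$ and a polynomial variable $x_i$, and a signed permutation
attaches the same sign to the two. Thus $W$ permutes the anticommuting elements
\[
y_i=c_i\otimes x_i
\]
\emph{without signs}. This yields an explicit isomorphism
$X\otimes S^*V\cong X\otimes Y$, where $Y$ is the ring of skew polynomials in
the $y_i$ and $W$ acts on $Y$ through $S_n$. The graded multiplicity of $S^\la$
in $Y$ is $F_\la(t)$. What remains is to decompose $B^\la$ and $K^\la$, and this
takes only a dimension count and Frobenius reciprocity.

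\subsection{Connections}

The ungraded simple modules of $\C B_n^-$ and $\C D_n^-$ were found by Read
\cite{Re}; see also Stembridge \cite{St}. The map in Lemma~\ref{lem:phi} comes
from \cite[Theorem~4.1]{BW} and \cite{KW2}. The operator $J$ of
Section~\ref{sec:D} is the usual device of Clifford theory for a subgroup of
index two. We prove what we need of these results.

The shortest other route to the formulas that we know can be assembled from
work of Ciubotaru and his collaborators. The square of the basic spin character
is $\det(1+w)$, times $2$ in odd rank; see \cite{Ci,CH}. Ciubotaru and Opdam
\cite[\S2]{CO} evaluate the pairing of $S^\la$ with $\det(1-w)/\det(1-qw)$ by
summing over the elliptic classes of $B_n$ (compare \cite{GNS}), and they point
out a relation with \cite{BW}. Replacing $w$ by $-w$ and $q$ by $-t$ turns their
sum into $F_\la(t)$, and one can then appeal to the classification of simple
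modules. That route, the one in \cite{BW}, and ours all end with the classical
identity \eqref{eq:hook}. Ours reaches it through an isomorphism of modules,
with no character or conjugacy class of $B_n$, $D_n$ or their covers, and it
does so for all four algebras at once.

The idea of multiplying commuting variables by Clifford generators to obtain
skew polynomials is not new. It appears in the work of Wang \cite{Wa} and
Khongsap and Wang \cite{KW1,KW2} on spin Hecke algebras. Related twists of
coinvariant algebras are studied by Bazlov and Jones-Healey \cite{BJ}. We have
not seen it applied to spin fake degrees.

\subsection{Organization}

Section~\ref{sec:prelim} states the textbook facts that we use, and
Section~\ref{sec:skew} carries out the change of variables.
Theorem~\ref{thm:main} is proved for $\C B_n^-$ in Section~\ref{sec:B}, for
$\C D_n^-$ in Section~\ref{sec:D}, and for the Hecke-Clifford algebras in
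Section~\ref{sec:HC}. Section~\ref{sec:more} is not needed for
Theorem~\ref{thm:main}. It gives uniform proofs of two results obtained case by
case in \cite{BW,BW2}, and proves \cite[Conjecture~7.2]{BW}.

\section{The preliminaries}\label{sec:prelim}

\subsection{Modules of superalgebras}\label{sec:super}

Modules are $\Z_2$-graded, and isomorphisms may be even or odd. We denote by
$\Hom_A(L,L')$ the $\Z_2$-graded space of all linear maps commuting with $A$.
Imposing the sign rule on odd maps would change no dimension, since composing
with the parity operator of $L$ converts one convention into the other.

We use the super versions of the theorems of Wedderburn and Schur \cite{Jo},
\cite[Chapter~12]{Kl}. A finite-dimensional semisimple superalgebra $A$ is a
direct sum of simple superalgebras, one for each simple module $L$. There are
two possibilities.
\begin{itemize}
\item Type \tM: the summand is $\End(L)$, and $\End_A(L)=\C$.
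\item Type \tQ: the summand is the centralizer in $\End(L)$ of an odd
involution, and has dimension $\frac12(\dim L)^2$. The space $\End_A(L)$ is
spanned by $1$ and this involution.
\end{itemize}
Conversely, a superalgebra of either form is simple, with $L$ as its only
simple module. Both $\C W^-$ and $\HC_W$ are semisimple, by Maschke's argument.

\subsection{Clifford algebra}

Let $p=0$ if $n$ is even and $p=1$ if $n$ is odd. The superalgebra $\Cl_V$ is
simple of dimension $2^n$. Its simple module $U$ has type \tM{} if $p=0$ and
type \tQ{} if $p=1$, so
\begin{equation}\label{eq:dimU}
(\dim U)^2=2^{n+p}.
\end{equation}
Let $\delta$ be the parity operator of $U$, equal to $1$ on even vectors and to
$-1$ on odd vectors. Then
\begin{equation}\label{eq:anti}
\be_i\,v=-s_i(v)\,\be_i\quad(v\in V),\qquad \be_i\,\delta=-\delta\,\be_i .
\end{equation}
The first relation restates $\be_iv+v\be_i=2(\be_i,v)$. The second implies
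$\tr\delta=0$.

\subsection{Types $B$ and $D$}

Until the end of Section~\ref{sec:HC}, $W$ is $B_n$ or $D_n$, and $V=\C^n$. We
denote the standard orthonormal basis by $c_1,\dots,c_n$ inside $\Cl_n:=\Cl_V$,
and by $x_1,\dots,x_n$ inside $S^*V$. For $i<n$ we have
$\be_i=(c_i-c_{i+1})/\sqrt2$ and $\bar s_i=s_i=(i,i+1)$. The last generator has
\[
\be_n=c_n,\ \ \bar s_n=1\ \text{ in }B_n;\qquad
\be_n=(c_{n-1}+c_n)/\sqrt2,\ \ \bar s_n=s_{n-1}\ \text{ in }D_n.
\]
Write $\Cl_n^0$ and $\Cl_n^1$ for the even and odd parts of $\Cl_n$, and
$|\sigma|\in\{0,1\}$ for the parity of a permutation $\sigma$. Let $\gamma$ be a
scalar multiple of $c_1\cdots c_n$ with $\gamma^2=1$. It has parity $p$, and
$\gamma v=(-1)^{n-1}v\gamma$ for $v\in V$.

\subsection{The hook-content formula}

Let $\chi^\la$ be the character of $S^\la$, and $\rho(\sigma)$ the list of cycle
lengths of $\sigma\in S_n$. We need the classical identity
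\begin{equation}\label{eq:hook}
\frac1{n!}\sum_{\sigma\in S_n}\chi^\la(\sigma)\prod_{r\in\rho(\sigma)}
\frac{1-z^r}{1-q^r}
=q^{n(\la)}\prod_{\square\in\la}\frac{1-zq^{c_\square}}{1-q^{h_\square}}.
\end{equation}
For $z=q^m$ with $m\ge n$, both sides equal the value
$s_\la(1,q,\dots,q^{m-1})$ of the Schur polynomial: the left side by Frobenius'
formula \cite[I.7]{Mac}, and the right side by the hook-content formula
\cite[I.3, Example~1]{Mac}. Both sides are polynomials in $z$, so
\eqref{eq:hook} holds identically.

\section{Skew polynomials and spin fake degrees}\label{sec:skew}

\subsection{A change of variables}

Let $Y=\bigoplus_kY^k$ be the algebra with generators $y_1,\dots,y_n$ of degree
one and relations $y_iy_j=-y_jy_i$ for $i\ne j$. No relation is imposed on
$y_i^2$, and the monomials $y_1^{a_1}\cdots y_n^{a_n}$ form a basis. The group
$S_n$ acts on $Y$ by permuting the generators. As always, we regard this
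$S_n$-module as a purely even $W$-module.

For a word $I=(i_1,\dots,i_k)$ in the letters $1,\dots,n$, put
$y_I=y_{i_1}\cdots y_{i_k}$, and define $c_I$ and $x_I$ likewise.

\begin{prop}\label{prop:key}
For each $k\ge0$, the maps
\begin{align*}
\Theta^-&:U\otimes Y^k\longrightarrow U\otimes S^kV,
 & u\otimes y_I&\longmapsto c_I\delta^ku\otimes x_I,\\
\Theta&:\Cl_n\otimes Y^k\longrightarrow\Cl_n\otimes S^kV,
 & a\otimes y_I&\longmapsto ac_I\otimes x_I
\end{align*}
are isomorphisms of $\C W^-$-modules and of $\HC_W$-modules, respectively.
\end{prop}

\begin{proof}
Exchanging two adjacent distinct letters of $I$ negates $y_I$ and $c_I$ and
fixes $x_I$. So both maps are well defined, of the same parity as $k$. They are
bijective, because the weakly increasing words index bases of both $Y^k$ and
$S^kV$, and each $c_I$ is invertible.

For $w\in W$ we have $w(c_I)=\epsilon\,c_{\bar wI}$ and
$w(x_I)=\epsilon\,x_{\bar wI}$ with the same sign $\epsilon$. The two signs
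cancel, so $\Theta$ commutes with $W$. It clearly commutes with $\Cl_n$. As for
$\Theta^-$, \eqref{eq:anti} gives $\be_jc_I\delta^k=s_j(c_I)\delta^k\be_j$, and
the same cancellation yields
\[
t_j\,\Theta^-(u\otimes y_I)=s_j(c_I)\delta^k\be_ju\otimes s_j(x_I)
=\Theta^-(\be_ju\otimes y_{\bar s_jI})
=\Theta^-\big(t_j(u\otimes y_I)\big).\qedhere
\]
\end{proof}

\subsection{A multiplicity identity}

\begin{lem}\label{lem:Y}
The graded multiplicity of $S^\la$ in $Y$ is $F_\la(t)$.
\end{lem}

\begin{proof}
A permutation $\sigma$ permutes the monomials of $Y$ up to sign. Those
contributing to its trace are, up to sign, the products of powers of the
elements $y_{i_1}\cdots y_{i_r}$, where $(i_1,\dots,i_r)$ runs over the cycles of
$\sigma$. Such an element is sent by $\sigma$ to
$y_{i_2}\cdots y_{i_r}y_{i_1}=(-1)^{r-1}y_{i_1}\cdots y_{i_r}$. Therefore
\[
\sum_k\tr(\sigma|_{Y^k})\,t^k=\prod_{r\in\rho(\sigma)}\frac1{1+(-t)^r}
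=\prod_{r\in\rho(\sigma)}\frac{1-(-t)^r}{1-t^{2r}}.
\]
Now apply \eqref{eq:hook} with $z=-t$ and $q=t^2$.
\end{proof}

Proposition~\ref{prop:key} and Lemma~\ref{lem:Y} together give the following.

\begin{cor}\label{cor:mult}
For either pair $(A,X)$, the module $X\otimes S^*V$ is a direct sum of the
modules $X\otimes S^\la$, with graded multiplicities $F_\la(t)$. In particular,
for every simple $A$-module $L$,
\begin{equation}\label{eq:mult}
H(L,t)=\sum_{\la\vdash n}F_\la(t)\,\dim\Hom_A(L,X\otimes S^\la).
\end{equation}
\end{cor}

\section{The spin fake degrees of type $B_n$}\label{sec:B}

\subsection{Structure of the algebra}

The action of $\C W^-$ on each $B^\la$ factors through the superalgebra
homomorphism
\[
\phi:\C W^-\longrightarrow\Cl_n\otimes\C S_n,\qquad
t_i\longmapsto\be_i\otimes\bar s_i,
\]
where $\C S_n$ is even. We include type $D$ in the next lemma, since the proof
is the same.

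\begin{lem}\label{lem:phi}
The map $\phi$ is injective. Its image is $\Cl_n\otimes\C S_n$ for $W=B_n$, and
$\bigoplus_{\sigma\in S_n}\Cl_n^{|\sigma|}\otimes\sigma$ for $W=D_n$.
\end{lem}

\begin{proof}
The image contains $\phi(t_n)=c_n\otimes1$ in type $B$, and
$\phi(t_{n-1}t_n)=c_{n-1}c_n\otimes1$ in type $D$. By \eqref{eq:anti},
conjugation by $\phi(t_i)$ sends $a\otimes1$ to $\pm s_i(a)\otimes1$ for
homogeneous $a$. So the image contains every $c_i\otimes1$ in type $B$, and
every $c_ic_j\otimes1$ in type $D$. These generate $\Cl_n\otimes1$ and
$\Cl_n^0\otimes1$, respectively.

For $\sigma=s_{i_1}\cdots s_{i_r}\in S_n$, the image also contains
$\be_{i_1}\cdots\be_{i_r}\otimes\sigma$, whose first factor is a unit of parity
$|\sigma|$. Hence the image contains the stated space. That space has dimension
$|W|=\dim\C W^-$, and both claims follow.
\end{proof}

\subsection{Simple modules and spin fake degrees}

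\begin{proof}[Proof of Theorem~\ref{thm:main} for $\C B_n^-$]
By Lemma~\ref{lem:phi},
\[
\C B_n^-\cong\Cl_n\otimes\C S_n=\bigoplus_{\la\vdash n}\Cl_n\otimes\End(S^\la).
\]
Each summand is simple of the same type as $\Cl_n$, with simple module $B^\la$.
This is the classification, and \eqref{eq:mult} gives $H(B^\la,t)=2^pF_\la(t)$.
\end{proof}

\section{The spin fake degrees of type $D_n$}\label{sec:D}

\subsection{Construction of the modules}

Since $S^{\la'}\cong S^\la\otimes\sgn$, there is a linear isomorphism
$T:S^\la\to S^{\la'}$ which anticommutes with every transposition. In type $D$
each $\bar s_i$ is a transposition, and $\delta$ anticommutes with each $\be_i$.
Therefore
\[
J=\delta\otimes T:B^\la\longrightarrow B^{\la'}
\]
is an even isomorphism of $\C D_n^-$-modules.

Suppose $\la=\la'$. By Schur's lemma we may rescale $T$ so that $T^2=1$. Then
$J$ is an involution, and $\tr J=\tr\delta\cdot\tr T=0$. Its eigenspaces
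$D^\la_\pm$ are thus submodules of dimension $\frac12\dim B^\la$.

When $n$ is odd, $\gamma\otimes1$ is an odd involution of each $B^\la$ which
commutes with $\C D_n^-$. For $\la=\la'$ it anticommutes with $J$, and so gives
$D^\la_+\cong D^\la_-$.

\subsection{Simple modules and spin fake degrees}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\C D_n^-$]
Part (1) has just been shown. Let $L$ run over the modules listed for
$\C D_n^-$ in Table~A. If $n$ is odd and $L=B^\la$, let $E_L$ be the centralizer
of $\gamma\otimes1$ in $\End(L)$. Otherwise let $E_L=\End(L)$. Each $E_L$ is a
simple superalgebra of the type stated in the table, and the actions define a
homomorphism of superalgebras
\[
\pi:\C D_n^-\longrightarrow\bigoplus_LE_L .
\]
By part (1), an element of $\ker\pi$ annihilates every $B^\la$. Since
$\Cl_n\otimes\C S_n$ acts faithfully on $\bigoplus_\la B^\la$,
Lemma~\ref{lem:phi} shows that $\pi$ is injective.

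Put $f_\la=\dim S^\la$, so that $(\dim B^\la)^2=2^{n+p}f_\la^2$ by
\eqref{eq:dimU}. The contributions to the dimension of $\bigoplus_LE_L$ are
\begin{align*}
2^{-p}(\dim B^\la)^2&=2^{n-1}(f_\la^2+f_{\la'}^2)
 &&\text{from a pair }\{\la,\la'\}\text{ with }\la\ne\la',\\
2^{1-p}\big(\tfrac12\dim B^\la\big)^2&=2^{n-1}f_\la^2
 &&\text{from a partition }\la=\la'.
\end{align*}
They add up to $2^{n-1}\sum_\la f_\la^2=2^{n-1}n!=\dim\C D_n^-$. So $\pi$ is an
isomorphism, which proves the classification.

For $\la\ne\la'$, the simple module $B^\la$ contributes to \eqref{eq:mult} only
through the terms indexed by $\la$ and $\la'$, and its endomorphism algebra has
dimension $2^p$. For $\la=\la'$, the module $D^\la_\pm$ has type \tM{} and occurs
only in $B^\la$, with multiplicity $2^p$. Hence
\[
H(B^\la,t)=2^p(F_\la+F_{\la'})\quad(\la\ne\la'),\qquad
H(D^\la_\pm,t)=2^pF_\la\quad(\la=\la').\qedhere
\]
\end{proof}

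\section{The spin fake degrees of the Hecke-Clifford algebras}\label{sec:HC}

Here the modules in question are induced from $W$, since
$\Cl_n\otimes M=\HC_W\otimes_{\C W}M$ for every $W$-module $M$.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\HC_W$]
The regular representation of $W$ is a summand of $S^*V$, so that of $\HC_W$ is
a summand of $\Cl_n\otimes S^*V$. By Corollary~\ref{cor:mult}, every simple
$\HC_W$-module occurs in some $K^\la$.

Let $Z\subset W$ be the subgroup of sign changes, which acts trivially on Specht
modules. Frobenius reciprocity gives parity-preserving isomorphisms
\begin{equation}\label{eq:frob}
\Hom_{\HC_W}(K^\la,K^\mu)\cong\Hom_W(S^\la,\Cl_n\otimes S^\mu)
\cong\Hom_{S_n}(S^\la,\Cl_n^Z\otimes S^\mu).
\end{equation}

For $W=B_n$ the space of invariants $\Cl_n^Z$ is $\C$. So the $K^\la$ are
pairwise non-isomorphic simple modules of type \tM.

For $W=D_n$ we have $\Cl_n^Z=\C\oplus\C\gamma$, where $\gamma$ spans the sign
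representation of $S_n$. So \eqref{eq:frob} equals
\[
\Hom_{S_n}(S^\la,S^\mu)\oplus\Hom_{S_n}(S^\la,S^{\mu'}),
\]
with the first summand even and the second of parity $p$. Thus $K^\la$ and
$K^\mu$ have no common constituent unless $\mu\in\{\la,\la'\}$. If $\la\ne\la'$,
then $K^\la$ and $K^{\la'}$ are simple of type \tM{} and isomorphic. If
$\la=\la'$, the endomorphism algebra of $K^\la$ has dimension two. So $K^\la$ is
either simple of type \tQ, or a sum of two non-isomorphic simple modules
$K^\la_\pm$ of type \tM. A nonzero odd endomorphism exists in the first case and
not in the second. Hence the first case occurs exactly when $n$ is odd.

This proves the classification. Substituting it into \eqref{eq:mult} gives the
last four rows of Table~A.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Palindromicity and further results}\label{sec:more}

\subsection{Palindromicity}

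The following is \cite[Theorem~3.12]{BW}. It was verified there and in
\cite{BW2} from the explicit formulas and tables.

\begin{prop}
Let $W$ be any irreducible Weyl group, with $N$ reflections. Then
$P(L,t)=t^NP(L,t^{-1})$ for every simple $\C W^-$-module $L$.
\end{prop}

\begin{proof}
The graded trace of $w$ on $(S^*V)_W$ is
$R_w(t)=\prod_i(1-t^{d_i})/\det(1-tw)$. We have $N=\sum_i(d_i-1)$
\cite[\S3.9]{Hu}. Since $w$ is orthogonal,
$\det(1-t^{-1}w)=(-t)^{-n}\det(w)\det(1-tw)$. Hence
$t^NR_w(t^{-1})=\det(w)R_w(t)$, which is the classical duality
\[
(S^{N-k}V)_W\cong(S^kV)_W\otimes\det .
\]
For every $W$-module $M$, the map $\delta\otimes1$ is an isomorphism
$U\otimes M\to U\otimes(M\otimes\det)$, by \eqref{eq:anti}. So
$U\otimes(S^{N-k}V)_W\cong U\otimes(S^kV)_W$.
\end{proof}

\subsection{Morita super-equivalence}

By \cite[Theorem~2.4]{KW1}, the super tensor product $\Cl_V\otimes\C W^-$ is
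isomorphic to $\HC_W$, through the identity of $\Cl_V$ and
$t_i\mapsto\sqrt{-1}\,\be_is_i$. The resulting functor sends an $\HC_W$-module
$E$ to the $\C W^-$-module $\mathfrak G(E)=\Hom_{\Cl_V}(U,E)$. In the convention
of \S\ref{sec:super}, $t_i$ acts on it by
$f\mapsto\sqrt{-1}\,\be_is_i\circ f\circ\delta$. The next statement contains
\cite[Theorem~3.5(2) and Lemma~5.3]{BW}.

\begin{prop}
For any irreducible Weyl group $W$ and any $W$-module $M$, we have
$\mathfrak G(\Cl_V\otimes M)\cong U\otimes M$. In particular,
$\mathfrak G(K^\la)\cong B^\la$ in types $B$ and $D$.
\end{prop}

\begin{proof}
For $v\in V$ define an operator $r_v$ on $\Cl_V$ by
$r_v(a)=\sqrt{-1}\,(-1)^{|a|}av$, where $|a|$ is the parity of $a$. It
anticommutes with left multiplication by $V$, and $r_v^2=(v,v)$. So letting $v$
act by $f\mapsto r_v\circ f\circ\delta$ makes $\Hom_{\Cl_V}(U,\Cl_V)$ a
$\Cl_V$-module. By semisimplicity this module has the same dimension as
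$\Hom_{\Cl_V}(\Cl_V,U)=U$, and so it is isomorphic to $U$.

By \eqref{eq:anti}, $\sqrt{-1}\,\be_is_i$ acts on $\Cl_V\otimes M$ as
$r_{\be_i}\otimes s_i$. Thus $t_i$ acts on
$\mathfrak G(\Cl_V\otimes M)=\Hom_{\Cl_V}(U,\Cl_V)\otimes M\cong U\otimes M$ as
$\be_i\otimes s_i$.
\end{proof}

\subsection{Structure of the algebra $\C D_n^-$}

Let $\mathfrak A_n\subset S_n$ be the alternating group. Part (1) below is
\cite[Theorem~6.2]{BW}, and part (2) is \cite[Conjecture~7.2]{BW}.

\begin{thm}
There are isomorphisms of superalgebras as follows.
\begin{enumerate}
\item For $n$ odd, $\C D_n^-\cong\Cl_n^0\otimes\C S_n$, where $\sigma\in S_n$ has
parity $|\sigma|$.
\item For $n$ even, $\C D_n^-\cong\Cl_n\otimes\C\mathfrak A_n$, where
$\C\mathfrak A_n$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
Identify $\C D_n^-$ with $\bigoplus_\sigma\Cl_n^{|\sigma|}\otimes\sigma$ by
Lemma~\ref{lem:phi}.

(1) The involution $\gamma$ is odd and commutes with $\Cl_n$. So
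$a\otimes\sigma\mapsto a\gamma^{|\sigma|}\otimes\sigma$ is an isomorphism from
$\Cl_n^0\otimes\C S_n$ onto $\C D_n^-$.

(2) The idempotents $e_\pm=\frac12(1\pm\gamma)$ are even and commute with
$\Cl_n^0$, while $e_\pm a=ae_\mp$ for $a\in\Cl_n^1$. The element
$g=e_+\otimes1+e_-\otimes s_1$ of $\Cl_n\otimes\C S_n$ is even, and $g^2=1$. For
$\sigma\in\mathfrak A_n$ we find
\[
g(a\otimes\sigma)g=
\begin{cases}
e_+a\otimes\sigma+e_-a\otimes s_1\sigma s_1,& a\in\Cl_n^0,\\
e_+a\otimes\sigma s_1+e_-a\otimes s_1\sigma,& a\in\Cl_n^1.
\end{cases}
\]
Thus conjugation by $g$ embeds $\Cl_n\otimes\C\mathfrak A_n$ in $\C D_n^-$. Both
algebras have dimension $2^{n-1}n!$.
\end{proof}

For $n$ odd, the simple modules are labeled in \cite{BW} through the isomorphism
in (1). The two eigenspaces of $\gamma$ on $U$ are copies of the simple
$\Cl_n^0$-module $U^0$. So under this isomorphism $B^\la$ becomes
$U^0\otimes(S^\la\oplus S^{\la'})$, and our labels agree with theirs.

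\end{document}
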